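\documentclass[a4paper, 10pt, reqno]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}

\title{The BV operator for complex projective spaces\\ by way of congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent By work of Chas and Sullivan, the loop homology of a closed oriented manifold is a Batalin-Vilkovisky algebra. For $\CP^n$ with integer coefficients, the product was found by Cohen, Jones and Yan and the BV operator by Hepworth. We give a short proof of Hepworth's formula, torsion included. On the universal cover of the free loop space, the deck transformation acts on an equivariant Chern class by $u\mapsto u+h$. The product $u(u+h)\cdots(u+(m-1)h)$ is invariant modulo $m$, and this imposes a congruence on the BV operator. Together with the Batalin-Vilkovisky identity, these congruences force the formula.
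\end{abstract}

\section{Introduction}

\subsection{Background and results}

Write $\T$ for the group of unit complex numbers, and $LM$ for the space of continuous maps from $\T$ to a space $M$. The group $\T$ rotates loops by $(t\gamma)(z)=\gamma(tz)$, and $\ev\colon LM\to M$ denotes evaluation at $1$. Any circle action $\rho\colon\T\times Z\to Z$ defines an operator
\[\Delta\colon H_\ast(Z)\to H_{\ast+1}(Z),\qquad \Delta(x)=\rho_\ast([\T]\times x),\]
which for $Z=LM$ is called the \emph{BV operator}. Coefficients are integral unless others are shown.

Suppose that $M$ is a closed oriented manifold of dimension $d$. Chas and Sullivan \cite{CS} equipped $\HH_\ast(LM):=H_{\ast+d}(LM)$ with a graded commutative ring structure, whose unit $1$ is the fundamental class of the constant loops. They proved that this ring and the operator $\Delta$ form a Batalin-Vilkovisky algebra. In particular
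\begin{align}
\Delta(xyz)&=\Delta(xy)z+(-1)^{|x|}x\Delta(yz)+(-1)^{(|x|-1)|y|}y\Delta(xz)\nonumber\\
&\quad-\Delta(x)yz-(-1)^{|x|}x\Delta(y)z-(-1)^{|x|+|y|}xy\Delta(z).\label{BV}
\end{align}
Our subject is the case $M=\CP^n$, $n\geqslant 1$. Like Hepworth, we start from the known ring structure.

\begin{theorem*}[Cohen, Jones, Yan \cite{CJY}]
There are classes $c$, $w$, $v$ of degrees $-2$, $-1$, $2n$ that give a presentation of rings
\begin{equation}\label{Ring}
\HH_\ast(L\CP^n)=\frac{\Lambda_\Z[w]\otimes\Z[c,v]}{\langle c^{n+1},\ (n+1)c^nv,\ c^nw\rangle}.
\end{equation}
\end{theorem*}

We will give a new proof of the following result.

\begin{TheoremA}[Hepworth \cite{Hepworth}]
The generators in \eqref{Ring} can be chosen so that, for all $p,q\geqslant 0$, we have $\Delta(c^pv^q)=0$ and
\[\Delta(c^pwv^q)=\left[(n-p)+q(n+1)\right]c^pv^q+(q+1)\binom{n+1}{2}c^{n+p}v^{q+1}.\]
\end{TheoremA}

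By \eqref{Ring}, the last term is zero unless $p=0$ and $n$ is odd, and in that case $\binom{n+1}{2}c^nv^{q+1}$ has order $2$. In our proof the binomial coefficient appears as the sum $0+1+\cdots+n$, which is the second coefficient of $u(u+h)\cdots(u+nh)$.

\subsection{Relationship with previous work}

The case $n=1$ of Theorem A is due to Menichi \cite{Menichi}. The rational version is due to Yang \cite{Yang}, who combined a calculation in Hochschild cohomology with a theorem of F\'elix and Thomas \cite{FT}. Hepworth's proof of the general case first works out how the homology of $U(n+1)$ and of $\Omega U(n+1)$ interacts with the loop product. It then passes to a finite dimensional approximation of $L\CP^n$, and finally computes several group actions on the homology of the unit tangent bundle. Chataur and Le Borgne \cite{CLB} also computed the integral BV algebra. (We know their paper only from its abstract and from the recent account in \cite{COS}, so we do not compare methods with it.) For the quaternionic and octonionic analogues, \v{C}adek and Moravec \cite{CM} deduced the answer from the results of Menichi, Yang and F\'elix--Thomas.

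The proof below uses none of these computations. From string topology it takes only the unit, the identity \eqref{BV} and the presentation \eqref{Ring}, and the rest is textbook algebraic topology. It needs no Morse theory, Hochschild cohomology or rational models, and it never refers to the construction of the loop product. Instead of finding cycles for the generators and rotating them, we find homomorphisms that vanish on the image of $\Delta$. A single family of these detects both the free part and the torsion part of the formula.

Several ingredients come from earlier work. The use of \eqref{BV}, the relation $c^nw=0$ and a family of loops sweeping out $\CP^1$ to obtain the coefficient $n-p$ follows \cite{Hepworth}, and a similar reduction to a few constants is made in \cite{CM}. The cycle $\PP(V_1)$ of \S\ref{CoverSection} also occurs in \cite{Hepworth}, where its class is called $E_01$. The model for the universal cover of $L\CP^n$, and the shift $u\mapsto u+h$, are taken from Givental's work on equivariant Floer theory \cite{Givental}; see also Iritani \cite{Iritani}. What we add is the use of this shift modulo $m$ to determine $\Delta$. B\"okstedt and Ottosen \cite{BO} argue in the opposite direction: they use the circle action on the mod $p$ cohomology of $L\CP^n$ as an input when computing its equivariant cohomology.

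\subsection{Outline of the paper}

We first record, in \S\ref{GeneralSection}, two standard lemmas. The proof of Theorem A then has three steps.
\begin{enumerate}
\item \emph{Reduction to congruences.} Theorem B, stated in \S\ref{ReductionSection}, gives restrictions on $\Delta$ that make no mention of the loop product. We deduce Theorem A from it.
\item \emph{The universal cover.} In \S\ref{CoverSection} we find equivariant cohomology classes on the cover that satisfy $T^\ast u=u+h$ and $u^{n+1}=hy$, where $T$ is the deck transformation.
\item \emph{Invariant polynomials.} In \S\ref{ProofSection} we prove Theorem B from these two equations.
\end{enumerate}

\section{Circle actions and infinite cyclic covers}\label{GeneralSection}

This section contains the general facts that we need. Given a $\T$-space $Z$, put $H^\ast_\T(Z)=H^\ast(E\T\times_\T Z)$, and write $a\mapsto\bar a$ for the restriction to $H^\ast(Z)$. Let $h\in H^2_\T(Z)$ be the equivariant first Chern class of the standard representation of $\T$.

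\begin{lemma}\label{CircleLemma}
Let $Z$ be a $\T$-space and $R$ an abelian group.
\begin{enumerate}
\item If $a\in H^\ast_\T(Z;R)$ and $x\in H_\ast(Z)$, then $\langle\bar a,\Delta x\rangle=0$.
\item If $H^\ast(Z)$ vanishes in odd degrees, then multiplication by $h$ is injective on $H^\ast_\T(Z)$, and its image is the kernel of $a\mapsto\bar a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may view the restriction as pullback along the orbit map $E\T\times Z\to E\T\times_\T Z$. This map is equivariant for the trivial action on its target, and $\Delta=0$ for a trivial action. The first part follows. The orbit map is also a circle bundle with Euler class $\pm h$, so there is a Gysin sequence
\[H^{k-1}(Z)\to H^{k-2}_\T(Z)\xrightarrow{\ h\ }H^k_\T(Z)\to H^k(Z).\]
Under the hypothesis of the second part, this shows by induction that $H^k_\T(Z)=0$ for odd $k$, and it gives both assertions for even $k$.
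\end{proof}

\begin{lemma}\label{WangLemma}
Let $\pi\colon\tilde Z\to Z$ be a regular covering whose deck group is infinite cyclic with generator $T$, and let $R$ be an abelian group.
\begin{enumerate}
\item If $H_{k-1}(\tilde Z)=0$, then $\pi_\ast\colon H_k(\tilde Z)\to H_k(Z)$ is onto.
\item Every class in $H^\ast(\tilde Z;R)$ that is fixed by $T^\ast$ lies in the image of $\pi^\ast$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite{Milnor}, singular chains give a short exact sequence of free complexes
\[0\to C_\ast(\tilde Z)\xrightarrow{T-1}C_\ast(\tilde Z)\to C_\ast(Z)\to 0.\]
Take the long exact sequences in homology and in cohomology.
\end{proof}

\section{Statement of Theorem B and proof of Theorem A}\label{ReductionSection}

In this section we reduce Theorem A to a statement about the circle action alone, whose proof will be given in \S\ref{ProofSection}.

\begin{TheoremB}
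The operator $\Delta$ on $H_\ast(L\CP^n)$ has the following properties.
\begin{enumerate}
\item It vanishes on classes of even degree.
\item Let $\ell>n+1$ be a prime, and write $\ell=r+q(n+1)$ with $1\leqslant r\leqslant n$. There is a nonzero homomorphism
\[\xi_\ell\colon H_{2r+2qn}(L\CP^n)\to\Z/\ell\]
with $\xi_\ell\circ\Delta=0$.
\item There is a homomorphism
\[\xi_{n+1}\colon H_{2n}(L\CP^n)\to\Z/(n+1)\]
with $\xi_{n+1}\circ\Delta=0$. It sends the fundamental class of the constant loops to $\binom{n+1}{2}$, and its restriction to the kernel of $\ev_\ast$ is onto.
\end{enumerate}
\end{TheoremB}

\begin{proof}[Proof of Theorem A]
Begin with any generators as in \eqref{Ring}. The torsion subgroup of $\HH_\ast(L\CP^n)$ is spanned by the classes $c^nv^q$ with $q\geqslant 1$, each of order $n+1$. By part 1 of Theorem B we have $\Delta(c^pv^q)=0$. For $x$ and $y$ of even degree, \eqref{BV} therefore reads
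\[\Delta(xyw)=x\Delta(yw)+y\Delta(xw)-xy\Delta(w).\]
This says that $D(x):=\Delta(xw)-x\Delta(w)$ is a derivation of the even subring. For degree reasons there are integers $\lambda,\alpha,\beta$ and residues $\mu,\nu\in\Z/(n+1)$ with
\[\Delta(w)=\lambda+\mu c^nv,\qquad D(c)=\alpha c,\qquad D(v)=\beta v+\nu c^nv^2.\]
The Leibniz rule now gives, for all $p,q\geqslant 0$,
\begin{equation}\label{Shape}
\Delta(c^pwv^q)=(\lambda+p\alpha+q\beta)\,c^pv^q+(\mu+q\nu)\,c^{n+p}v^{q+1}.
\end{equation}
It remains to find the five constants.

\medskip\noindent\emph{The constants $\lambda$ and $\alpha$.}
Since $c^nw=0$ and $c^n$ has infinite order, \eqref{Shape} gives $\lambda=-n\alpha$. Hence $\Delta(c^{n-1}w)=-\alpha c^{n-1}$ modulo torsion. Take a map $\T\times S^1\to\CP^1\subset\CP^n$ of degree one onto $\CP^1$. Its adjoint $S^1\to L\CP^n$ represents a class $x$ with $\ev_\ast\Delta(x)=[\CP^1]$. Now $c^{n-1}w$ generates $H_1(L\CP^n)$ and $\ev_\ast$ kills torsion, so the generator $[\CP^1]$ of $H_2(\CP^n)$ is divisible by $\alpha$. Thus $\alpha=\pm1$. Negating $w$ if necessary, we have $\alpha=-1$ and $\lambda=n$.

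\medskip\noindent\emph{The constant $\beta$.}
Let $\ell=r+q(n+1)$ be as in part 2 of Theorem B. The group $H_{2r+2qn}(L\CP^n)$ is generated modulo torsion by $c^{n-r}v^q$. As $\ell$ is prime to $n+1$, the homomorphism $\xi_\ell$ kills torsion, and so $\xi_\ell(c^{n-r}v^q)\neq0$. Applying $\xi_\ell$ to \eqref{Shape} with $p=n-r$, we find that $\ell$ divides
\[r+q\beta=\ell+q(\beta-n-1).\]
Since $0<q<\ell$, it divides $\beta-n-1$. This holds for every prime $\ell>n+1$, so $\beta=n+1$.

\medskip\noindent\emph{The constant $\mu$.}
The kernel of $\ev_\ast$ on $H_{2n}(L\CP^n)$ is generated by $c^nv$. By part 3 of Theorem B, $\kappa=\xi_{n+1}(c^nv)$ is therefore a unit of $\Z/(n+1)$, and
\[0=\xi_{n+1}(\Delta w)=n\tbinom{n+1}{2}+\mu\kappa=-\tbinom{n+1}{2}+\mu\kappa.\]
The residue $\binom{n+1}{2}$ is either zero or the only element of order $2$ in $\Z/(n+1)$, so multiplication by $\kappa^{-1}$ fixes it. Hence $\mu=\binom{n+1}{2}$.

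\medskip\noindent\emph{The constant $\nu$.}
This one can be given any value we like. Put $v'=v+kc^nv^2$ for an integer $k$. Then $c^nv'=c^nv$ and $v=v'-kc^n(v')^2$, so $c,w,v'$ are again generators as in \eqref{Ring}. Since
\[D(c^nv^2)=(n\alpha+2\beta)c^nv^2=(n+2)c^nv^2=c^nv^2,\]
we have $D(v')=(n+1)v'+(\nu+k)c^n(v')^2$. Replacing $v$ by $v'$ thus adds $k$ to $\nu$ and leaves the other constants unchanged. Choose $k$ to make $\nu=\binom{n+1}{2}$. Then \eqref{Shape} is the formula of Theorem A.
\end{proof}

\section{The universal cover of $L\CP^n$}\label{CoverSection}

We turn to the topology behind Theorem B. In \S\ref{ModelSubsection} we describe a space $X$ that serves as the universal cover of $L\CP^n$, and in \S\ref{ClassesSubsection} we construct two classes in its equivariant cohomology.

\subsection{The space $X$}\label{ModelSubsection}

\begin{definition}
Let $S^{2n+1}$ be the unit sphere in $\C^{n+1}$, and let $X=LS^{2n+1}/U(1)$ be the quotient of its free loop space by the constant scalars. Let $\pi\colon X\to L\CP^n$ be induced by the Hopf map. Define $T\colon X\to X$ by $T[\gamma]=[z\mapsto z\gamma(z)]$.
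\end{definition}

Rotation of loops makes $X$ a $\T$-space, and $\pi$ is equivariant. So is $T$, because rotation commutes with multiplication by $z$ up to a constant scalar.

\begin{lemma}\label{CoverLemma}
The conclusions of Lemma~\ref{WangLemma} hold for $\pi\colon X\to L\CP^n$, and also for the induced map $E\T\times_\T X\to E\T\times_\T L\CP^n$.
\end{lemma}

\begin{proof}
Every loop in $\CP^n$ lifts to a loop in $S^{2n+1}$, and $LS^{2n+1}\to L\CP^n$ is a principal $LU(1)$-bundle. Thus $\pi$ is a principal bundle with group $LU(1)/U(1)\cong\Z\times C$. Here $\Z$ is generated by the loop $z\mapsto z$, and the identity component $C$ is contractible. It follows that $X/C\to L\CP^n$ is an infinite cyclic covering with deck transformation $T$. The same is true after applying $E\T\times_\T-$, since $T$ is equivariant. Finally, $X\to X/C$ is a weak equivalence that commutes with $T$ and with rotation.
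\end{proof}

The map $\varepsilon=\ev\circ\pi\colon X\to\CP^n$ is $U(n+1)$-equivariant, and is therefore a fibre bundle. Its fibre is $\Omega S^{2n+1}$. Recall that $\Omega S^{2n+1}$ has homology $\Z$ in degrees $0,2n,4n,\ldots$ and zero otherwise, and that the $q$-th power of a generator of $H^{2n}(\Omega S^{2n+1})$ is $q!$ times a generator \cite[Proposition 3.22 and Theorem 4J.1]{Hatcher}. The Serre spectral sequences of $\varepsilon$ lie in even degrees, and so they collapse. In particular, \emph{the homology and cohomology of $X$ vanish in odd degrees}.

\subsection{The classes $u$ and $y$}\label{ClassesSubsection}

\begin{definition}
Let $\tau\to X$ be the line bundle whose fibre over $[\gamma]$ is the line $\C\gamma$ in the vector space $L\C^{n+1}$. Rotation acts linearly on $L\C^{n+1}$, so $\tau$ is equivariant. Let $u\in H^2_\T(X)$ be its equivariant first Chern class.
\end{definition}

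The line $\C z\subset L\C$ is the standard representation of $\T$, and pointwise multiplication of loops is an equivariant isomorphism $\C z\otimes\tau\to T^\ast\tau$. Hence
\begin{equation}\label{Shift}
T^\ast u=u+h,\qquad T^\ast h=h.
\end{equation}
If we forget the action, evaluation at $1$ identifies $\tau$ with the pullback along $\varepsilon$ of the tautological bundle. So $\bar u$ is pulled back from a generator of $H^2(\CP^n)$, and $\bar u^{n+1}=0$. By Lemma~\ref{CircleLemma} there is a unique class $y\in H^{2n}_\T(X)$ with
\begin{equation}\label{Division}
u^{n+1}=hy.
\end{equation}

To understand $y$ we restrict it to two copies of $\CP^n$. For $j=0,1$ let $V_j\subset L\C^{n+1}$ be the $\T$-invariant subspace of loops of the form $z\mapsto(x_0z^j,x_1,\ldots,x_n)$. These loops have constant norm, so the projective space $\PP(V_j)$ is a subspace of $X$. The map $\varepsilon$ identifies it with $\CP^n$, and we let $s_j\in H_{2n}(X)$ be the corresponding fundamental class. Then $\varepsilon_\ast(s_1-s_0)=0$, and $\pi_\ast s_0$ is the fundamental class of the constant loops.

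\begin{proposition}\label{yProposition}
The class $\bar y$ has the following properties.
\begin{enumerate}
\item $\langle\bar y,s_0\rangle=0$ and $\langle\bar y,s_1\rangle=\pm1$.
\item If $\ell$ is prime, $0\leqslant r\leqslant n$ and $0\leqslant q<\ell$, then evaluation of $\bar u^r\bar y^q$ modulo $\ell$ is a nonzero homomorphism $H_{2r+2qn}(X)\to\Z/\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $\PP(V_j)$, the inclusion $\tau\subset V_j$ is a nowhere zero invariant section of $\tau^\ast\otimes V_j$. The equivariant Euler class $(jh-u)(-u)^n$ of this bundle is therefore zero. So $hy=u^{n+1}=jhu^n$ in $H^\ast_\T(\PP(V_j))$. Lemma~\ref{CircleLemma} allows us to cancel $h$, giving $y=ju^n$ on $\PP(V_j)$. This proves the first part.

The fibre of $\varepsilon$ is $(2n-1)$-connected, so the Serre spectral sequence shows that
\[H_{2n}(\Omega S^{2n+1})\to H_{2n}(X)\xrightarrow{\varepsilon_\ast}H_{2n}(\CP^n)\]
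is exact. Thus $s_1-s_0$ comes from the fibre. By the first part, $\bar y$ restricts to a generator $g$ of $H^{2n}(\Omega S^{2n+1})$. In the mod $\ell$ cohomology spectral sequence, $\bar u^r\bar y^q$ is then represented by
\[\bar u^r\otimes g^q\in H^{2r}(\CP^n;\Z/\ell)\otimes H^{2qn}(\Omega S^{2n+1};\Z/\ell)=E_\infty^{2r,2qn},\]
which is nonzero because $\ell$ does not divide $q!$. Since $X$ has no odd homology, $H^{2r+2qn}(X;\Z/\ell)=\mathrm{Hom}(H_{2r+2qn}(X),\Z/\ell)$, and the second part follows.
\end{proof}

\section{Proof of Theorem B}\label{ProofSection}

We can now construct the homomorphisms of Theorem B, by a method that works for every modulus. Fix $m\geqslant2$ and write $m=r+q(n+1)$ with $0\leqslant r\leqslant n$. By \eqref{Division}, the monomial $h^iu^{m-i}$ is divisible in $H^\ast_\T(X)$ by $h^{e(i)}$, where
\begin{equation}\label{Exponent}
e(i)=i+\left\lfloor\frac{m-i}{n+1}\right\rfloor=q+\left\lfloor\frac{r+ni}{n+1}\right\rfloor\geqslant q.
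\end{equation}
So any homogeneous integer polynomial of degree $m$ in $u$ and $h$ can be divided by $h^q$. The quotient is unique by Lemma~\ref{CircleLemma}, and we define
\[F_m=\frac{u(u+h)\cdots(u+(m-1)h)}{h^q}\in H^{2r+2qn}_\T(X).\]

\begin{lemma}\label{KeyLemma}
There is a homomorphism $\xi_m\colon H_{2r+2qn}(L\CP^n)\to\Z/m$ such that $\xi_m\circ\Delta=0$ and
\[\xi_m(\pi_\ast x)=\langle\bar F_m,x\rangle \bmod m\qquad\text{for all }x\in H_{2r+2qn}(X).\]
\end{lemma}

\begin{proof}
By \eqref{Shift},
\[T^\ast F_m-F_m=m\cdot\frac{h(u+h)\cdots(u+(m-1)h)}{h^q}.\]
The numerator is homogeneous of degree $m$, so the fraction is an integral class. Therefore $T^\ast$ fixes the reduction of $F_m$ modulo $m$. By Lemma~\ref{CoverLemma}, this reduction is $\pi^\ast a$ for some $a\in H^{2r+2qn}_\T(L\CP^n;\Z/m)$. Put $\xi_m=\langle\bar a,-\rangle$. This vanishes on the image of $\Delta$ by Lemma~\ref{CircleLemma}.
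\end{proof}

\begin{proof}[Proof of Theorem B]
Since $X$ has no odd homology, Lemma~\ref{CoverLemma} shows that every class of even degree in $H_\ast(L\CP^n)$ has the form $\pi_\ast x$. For the same reason $\Delta x=0$, and so $\Delta\pi_\ast x=\pi_\ast\Delta x=0$. This proves part 1.

For the other two parts we need to know $\bar F_m$. Since $\bar h=0$, the monomial $h^iu^{m-i}$ can contribute to it only if $e(i)=q$. By \eqref{Exponent}, this happens only when $i=0$, or when $i=1$ and $r=0$. Hence
\[\bar F_m=\bar u^r\bar y^q\quad\text{if }r\geqslant1,\qquad\text{and}\qquad\bar F_{n+1}=\bar y+\binom{n+1}{2}\bar u^n.\]

Let $m=\ell$ be a prime greater than $n+1$. Then $r\geqslant1$ and $q<\ell$, so $\xi_\ell\circ\pi_\ast$ is nonzero by the second part of Proposition~\ref{yProposition}. This proves part 2.

Finally let $m=n+1$. We have $\langle\bar u^n,s_0\rangle=\langle\bar u^n,s_1\rangle=\pm1$, so the first part of Proposition~\ref{yProposition} gives
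\[\xi_{n+1}(\pi_\ast s_0)=\pm\binom{n+1}{2},\qquad \xi_{n+1}(\pi_\ast(s_1-s_0))=\pm1.\]
The first sign is immaterial, because $2\binom{n+1}{2}=0$ in $\Z/(n+1)$. Since $\pi_\ast s_0$ is the fundamental class of the constant loops and $\pi_\ast(s_1-s_0)$ lies in the kernel of $\ev_\ast$, this proves part 3.
\end{proof}

\end{document}
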